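\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\WD}{\operatorname{WD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Discriminants and the local constancy of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the precision to which the equations of a variety over a local field $K$ determine the Galois action on its cohomology. By theorems of Kisin and Shimizu, some finite precision suffices. We show that for a smooth hypersurface, complete intersection or hyperelliptic curve with discriminant $\Delta$, it is enough to know the coefficients modulo $\pi\Delta$, where $\pi$ is a uniformizer. These digits determine the integral $\ell$-adic cohomology for all $\ell\neq p$, the Weil--Deligne representation attached to $p$-adic cohomology when $K$ has characteristic zero and, for curves, the stable reduction with its Galois action. There is no restriction on the residue characteristic $p$, on the ramification of $K$ or on the type of reduction, and the factor $\pi$ cannot be dropped. The statement is a special case of a theorem on families over the complement of a horizontal divisor in a smooth arithmetic scheme.
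\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how many digits of the equations of a variety over a local field are needed to determine the Galois action on its cohomology. In dimension zero the question is answered by Krasner's lemma. In general, Kisin \cite{Ki} proved that finitely many digits suffice for $\ell$-adic cohomology, but his theorem does not say how many. We show that the discriminant gives a sharp answer. We begin with hypersurfaces, for which the statement needs no preparation.

Let $K$ be a finite extension of $\Q_p$ or of $\mathbb F_p((u))$, with ring of integers $K^\circ$, uniformizer $\pi$ and valuation $v$, normalised by $v(\pi)=1$. A form $F\in K^\circ[X_0,\dots,X_n]$ of degree $d\geq2$, with $n\geq 1$, defines a hypersurface $X_F\subset\mathbb P^n_K$. It is smooth if and only if the discriminant $\Delta(F)\in K^\circ$ is non-zero (see Section 6.1).

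\begin{thm}\label{hyp}
Let $F$ and $F'$ be two such forms. Suppose that $\Delta(F)\neq0$ and that
\[
F\equiv F' \pmod{\pi^{\,v(\Delta(F))+1}}.
\]
Then $X_{F'}$ is smooth, and the following hold for every $i$.
\begin{enumerate}
\item For every prime $\ell\neq p$, the $G_K$-modules $H^i(X_{F,K^s},\Z_\ell)$ and $H^i(X_{F',K^s},\Z_\ell)$ are isomorphic.
\item If $K$ has characteristic zero, the Weil--Deligne representations attached to $H^i(X_{F,K^s},\Q_p)$ and $H^i(X_{F',K^s},\Q_p)$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{rem}
In particular $X_F$ and $X_{F'}$ have the same Euler factors, conductors and local root numbers. In (2) one cannot expect the $p$-adic representations themselves to be isomorphic, because the Hodge filtration moves with $F$.
\end{rem}

\begin{ex}\label{quad}
Suppose that $K$ does not have characteristic $2$, and let $F=X_0^2-aX_1^2$ with $a\neq0$. Then $\Delta(F)=\pm4a$, and the theorem contains the fact that elements of $1+4\pi K^\circ$ are squares. For every $p$ there is $c\in K^\circ$ such that $1+4c$ is a unit which is not a square. Replacing $a$ by $a(1+4c)$ changes $H^0$, but does not change $F$ modulo $\Delta(F)$. So the exponent in Theorem \ref{hyp} cannot be lowered.
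\end{ex}

To generalise the theorem we need a substitute for the discriminant. The only property of $\Delta$ that will matter is that it does not vanish identically modulo any prime. We therefore fix the following data.
\begin{itemize}
\item A Dedekind domain $R$, possibly a field, whose fraction field has characteristic zero.
\item A smooth $R$-scheme $S$ and an effective Cartier divisor $D\subset S$ which is flat over $R$. We put $U:=S\setminus D$.
\item A field $K$ of any characteristic, complete for a non-trivial non-Archimedean absolute value, and a homomorphism $R\to K^\circ$.
\end{itemize}

\begin{defi}
A point $x\in S(K^\circ)$ is \emph{admissible} if it maps $\Spec K$ into $U$. Let $\Delta$ be an equation for $D$ near the reduction of such a point. We say that $x'\in S(K^\circ)$ is \emph{$D$-close} to $x$ if $x$ and $x'$ are congruent modulo the ideal
\[
\{c\in K^\circ : |c|<|\Delta(x)|\}.
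\]
\end{defi}

In this case $|\Delta(x')|=|\Delta(x)|$, so $x'$ is admissible too. For a $U$-scheme $Y$ we write $Y_x$ for its fibre over the $K$-point defined by $x$. Here is the main theorem.

\begin{thm}\label{main}
Let $x\in S(K^\circ)$ be admissible and let $x'$ be $D$-close to $x$.
\begin{enumerate}
\item For every finite \'etale $U$-scheme $Y$ there is an isomorphism of $K$-schemes $Y_x\simeq Y_{x'}$, functorial in $Y$.
\end{enumerate}
Let moreover $f:X\to U$ be smooth and proper.
\begin{enumerate}
\setcounter{enumi}{1}
\item For every prime $\ell$ invertible in $K^\circ$ and every $i$, the $G_K$-modules $H^i(X_{x,K^s},\Z_\ell)$ and $H^i(X_{x',K^s},\Z_\ell)$ are isomorphic.
\item If $K$ is a finite extension of $\Q_p$, then for every $i$
\[
\WD\bigl(H^i(X_{x,K^s},\Q_p)\bigr)\simeq \WD\bigl(H^i(X_{x',K^s},\Q_p)\bigr).
\]
\item Suppose that $K$ is discretely valued and that the fibres of $f$ are geometrically connected curves of genus $g\geq2$. There is a finite Galois extension $L/K$ over which $X_x$ and $X_{x'}$ have stable models whose special fibres are $\Gal(L/K)$-equivariantly isomorphic. Corresponding nodes have the same thickness.
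\end{enumerate}
\end{thm}

\begin{rem}
Part (1) says that the homomorphisms $G_K\to\pi_1(U)$ defined by $x$ and $x'$ are conjugate. Nothing is assumed about the singularities of $D$, about degenerate fibres over $D$, or about the degree of $Y$, and the fibres $Y_x$ may be wildly ramified. What is assumed is that $Y$ and $X$ are given over all of $U$, so that the general member of the family has good reduction. In Section 6 we prove a converse to (1), which shows that this assumption is needed.
\end{rem}

Let us compare the theorem with earlier work. Kisin's theorem \cite{Ki} and its $p$-adic analogue, due to Shimizu \cite{Sh}, need no good reduction hypothesis, and give a neighbourhood of unspecified size. Our proof of (3) relies on Shimizu's monodromy theorem. For elliptic curves the precision needed for the reduction type can be read from Tate's algorithm. For hyperelliptic curves in odd residue characteristic, Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM} prove local constancy by means of cluster pictures. Schrettner \cite{Schr} treats curves in all residue characteristics by comparing formal models and following a resolution of singularities. A precision can be extracted from his proof, and he leaves it unoptimised. His results also cover regular models and the $p$-part of the Tamagawa number, which ours do not. For a single covering of the line over a $p$-adic field, Dwork and Robba \cite{DR} bound the radius of a splitting disc in terms of the distance to the branch points. Their bound loses a power of $|p|$ which depends on the degree. The bound in Theorem \ref{main} involves neither the degree nor $|p|$.

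The proof goes back to Dwork's transfer principle. For a Fuchsian equation in one variable, it is a familiar step in the theory of $G$-functions to clear the poles of the $j$-th derivative by the $j$-th power of a polynomial and then apply the maximum principle \cite{An,DGS}. We carry this out on the whole parameter space, and for coverings we do so over $R$ before specialising to $K$. This is why wild ramification never has to be estimated. The use of discs of prescribed radius to measure ramification is due to Abbes and Saito \cite{AS}; see also the dilatations of \cite{Sa}, and \cite{BN} for Brauer classes.

Section 2 collects the results we quote. Section 3 bounds Taylor coefficients. In Section 4 we prove a version of the theorem over a polydisc, and we deduce Theorem \ref{main} from it in Section 5. Section 6 returns to Theorem \ref{hyp} and to optimality.

\medskip
\noindent\emph{Notation.} We write $K^{\circ\circ}$ for the maximal ideal of $K^\circ$, $K^s$ for a separable closure and $G_K$ for $\Gal(K^s/K)$. If $K/\Q_p$ is finite, $\WD$ denotes Fontaine's functor \cite{Fo} from de Rham representations, or from $(\varphi,N,\Gal(L/K))$-modules, to Weil--Deligne representations over $\overline{\Q}_p$. The letter $\alpha$ denotes a multi-index, of total degree $|\alpha|$.

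\section{Preliminaries}

\subsection{Taylor expansions}\label{taylor}

A \emph{chart} is an integral affine open subscheme $\Spec A\subset S$, together with an \'etale homomorphism $R[t_1,\dots,t_r]\to A$ and an equation $\Delta\in A$ for $D$. The ring $A$ is regular. Charts cover $S$, and a point of $S(K^\circ)$ factors through every chart which contains its reduction.

Let $B$ be an \'etale $A$-algebra. By the infinitesimal lifting property, there is a unique homomorphism of $R$-algebras
\[
B\longrightarrow B[[z_1,\dots,z_r]],\qquad b\longmapsto\sum_\alpha(\partial^{[\alpha]}b)\,z^\alpha,
\]
which sends $t_j$ to $t_j+z_j$ and is the identity modulo $(z_1,\dots,z_r)$. By uniqueness it is functorial in $B$. If $\partial_j$ denotes the derivation $\partial/\partial t_j$, then $\alpha!\,\partial^{[\alpha]}=\partial^\alpha$.

\begin{lem}\label{eval}
Let $x,x':A\to K^\circ$ be homomorphisms of $R$-algebras which agree modulo $K^{\circ\circ}$. Put $h_j:=t_j(x')-t_j(x)$. Then
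\[
a(x')=\sum_\alpha(\partial^{[\alpha]}a)(x)\,h^\alpha\qquad\text{for all }a\in A.
\]
\end{lem}

\begin{proof}
The series converges since $|h_j|<1$, and it defines a homomorphism $x'':A\to K^\circ$. The maps $x'$ and $x''$ agree on $R[t_1,\dots,t_r]$, and they agree modulo $K^{\circ\circ}$. The diagonal of an \'etale morphism is open, so their equalizer is an open subscheme of $\Spec K^\circ$ containing the closed point. Hence $x'=x''$.
\end{proof}

\subsection{The Gauss--Manin connection}\label{GM}

In this subsection $K$ is a finite extension of $\Q_p$ and $R=K^\circ$. We choose the chart so that $A/\pi A$ is a domain, which is possible around any point of the special fibre. Let $|\cdot|_\eta$ be the $\pi$-adic absolute value of $\Frac A$ which extends that of $K$. Flatness of $D$ gives $|\Delta|_\eta=1$. Every non-zero element of $A[1/\pi]$ is a power of $\pi$ times an element of $A\setminus\pi A$, so
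\begin{equation}\label{max}
|a(x)|\leq|a|_\eta\qquad\text{for all } a\in A[1/\pi]\text{ and } x:A\to K^\circ .
\end{equation}

Let $f:X\to U$ be smooth and proper, and let $H$ be its $i$-th relative de Rham cohomology over $A[1/\pi\Delta]$. This is a finite projective module with an integrable connection $\nabla$. We write $\nabla_j$ for $\nabla_{\partial_j}$. These operators commute. We use two known properties of $H$.

\begin{thm}\label{GMfacts}
\begin{enumerate}
\item \emph{(Regularity; \cite{Ka}, \cite[II, \S\S4 and 7]{De1}.)} Let $\mathfrak p$ be a height one prime of $A$ containing $\Delta$. The vector space $H\otimes\Frac A$ has an $A_{\mathfrak p}$-lattice $\Lambda_{\mathfrak p}$ which is stable under $\nabla_\theta$ for every $K$-derivation $\theta$ of $A_{\mathfrak p}$ preserving the maximal ideal.
\item \emph{(Convergence; \cite[\S3]{Og}.)} For every $\omega\in H$, every linear form $\lambda:H\to A[1/\pi\Delta]$ and every $\rho\in(0,1)$,
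\[
\bigl|\lambda(\nabla^\alpha\omega/\alpha!)\bigr|_\eta\;\rho^{|\alpha|}\longrightarrow0\qquad\text{as }|\alpha|\to\infty .
\]
\end{enumerate}
\end{thm}

Part (2) expresses the fact that the de Rham cohomology of a smooth proper family over the $\pi$-adic completion of $A[1/\Delta]$ is a convergent isocrystal.

\subsection{$p$-adic local systems}

Let $K/\Q_p$ be finite. A de Rham $\Z_p$-local system $\mathbb L$ on a smooth rigid space over $K$ has an associated vector bundle with connection $D_{\mathrm{dR}}(\mathbb L)$, whose formation commutes with pullback \cite{LZ}. For a smooth proper algebraic family $f$, the local system $R^if_*\Z_p$ modulo torsion is de Rham, and the associated connection is the Gauss--Manin connection \cite[Theorem 1.10]{Sc}.

The next statement is a consequence of the main theorem of \cite{Sh}.

\begin{prop}[Shimizu]\label{shimizu}
Let $\mathbb T=\operatorname{Sp}K\langle T^{\pm1}\rangle$. Let $\mathbb L$ be a de Rham local system on $\mathbb T$ such that $D_{\mathrm{dR}}(\mathbb L)$ has a basis of horizontal sections. There is a Weil--Deligne representation $V$ of $K$ such that $\WD(\mathbb L_y[1/p])\simeq V|_{K'}$ for every finite extension $K'/K$ and every $y\in\mathbb T(K')$.
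\end{prop}

\begin{proof}
Let $\mathcal A$ be the integral closure of $K^\circ\langle T^{\pm1}\rangle$ in a universal pro-finite \'etale covering of $\mathbb T$, and let $\mathcal G$ be the Galois group of this covering. We regard $\mathbb L[1/p]$ as a representation $W$ of $\mathcal G$. Let $B^\nabla_{\mathrm{st}}$ be the horizontal semistable period ring, which is attached functorially to the completion of $\mathcal A$ in \cite[\S2]{Sh}.

Shimizu proves that under our hypothesis $W$ is horizontal de Rham, and that such a representation becomes horizontal semistable over a finite Galois extension $L/K$. Thus there is a $(\varphi,N,\Gal(L/K))$-module $M$ over the maximal absolutely unramified subfield $L_0$ of $L$, and an isomorphism
\[
B^\nabla_{\mathrm{st}}\otimes_{L_0}M\simeq B^\nabla_{\mathrm{st}}\otimes_{\Q_p}W
\]
compatible with $\varphi$, $N$ and $\mathcal G$.

Lift $y$ to a $K^s$-linear homomorphism $\bar y:\mathcal A[1/p]\to K^s$. The group $\mathcal G$ acts transitively on the lifts of $y$, so every $\sigma\in G_{K'}$ lifts to an element $\tilde\sigma\in\mathcal G$ with $\bar y\tilde\sigma=\sigma\bar y$. Extend scalars along the map $B^\nabla_{\mathrm{st}}\to B_{\mathrm{st}}$ induced by $\bar y$. This gives an isomorphism $B_{\mathrm{st}}\otimes_{L_0}M\simeq B_{\mathrm{st}}\otimes_{\Z_p}\mathbb L_y$ compatible with $\varphi$, $N$ and $G_{K'}$. Taking invariants under $G_{LK'}$, we see that $V:=\WD(M)$ has the required property.
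\end{proof}

Let $K_n$ denote the unramified extension of $K$ of degree $n$.

\begin{lem}\label{KS}
Two Weil--Deligne representations $V,V'$ of $K$ which become isomorphic over $K_n$ for every $n\geq2$ are isomorphic.
\end{lem}

\begin{proof}
Let $W_1,\dots,W_s$ be the indecomposable summands of $V\oplus V'$. Only finitely many unramified characters $\chi$ satisfy $W_a\otimes\chi\simeq W_b$ for some $a,b$, as one sees from the determinant of a Frobenius element. Choose a prime $n$ which is not the order of any of them. Inducing from $K_n$ gives
\[
\bigoplus_{\chi^n=1}V\otimes\chi\simeq\bigoplus_{\chi^n=1}V'\otimes\chi ,
\]
where $\chi$ runs over unramified characters. By the choice of $n$, no $W_a$ occurs in a term with $\chi\neq1$. By the Krull--Schmidt theorem, each $W_a$ has the same multiplicity in $V$ and in $V'$.
\end{proof}

\subsection{Stable curves}

We need the following facts about smooth proper curves with geometrically connected fibres of genus $g\geq2$.

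\begin{thm}\label{curves}
\begin{enumerate}
\item \emph{(\cite[\S3]{De2}.)} Let $O$ be a discrete valuation ring and $\ell\geq3$ a prime invertible in $O$. A curve over $\Frac O$ whose cohomology $H^1(-,\Z/\ell)$ is a trivial Galois module has a stable model over $O$.
\item \emph{(\cite{dJO}, see also \cite{Mo}.)} Let $Z$ be a regular scheme and $E\subset Z$ a divisor with normal crossings. If a curve over $Z\setminus E$ extends to a stable curve over the generic points of $E$, then it extends to a stable curve over $Z$.
\item \emph{(\cite[Theorem 1.11]{DM}.)} The scheme of isomorphisms between two stable curves is finite over the base. Hence over a normal integral base, an isomorphism of generic fibres extends uniquely.
\end{enumerate}
\end{thm}

\section{An application of normality}

In this section we bound Taylor coefficients. Since the rings involved are normal, poles need only be examined in codimension one, and the generic points of $D$ have characteristic zero. We fix a chart as in Section \ref{taylor}.

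\begin{lem}\label{der}
Let $O\subset O'$ be an extension of discrete valuation rings of residue characteristic zero which is finite on fraction fields. Let $\theta$ be a derivation of $O$ with values in the maximal ideal. Then the unique extension of $\theta$ to $\Frac O'$ preserves $O'$.
\end{lem}

\begin{proof}
Let $u$ be a uniformizer of $O$. As $\theta(u^nO)\subset u^nO$, the derivation extends to the completion of $O$, and again takes values in the maximal ideal. Extensions of derivations to finite field extensions are unique in characteristic zero, so we may assume that $O$ and $O'$ are complete.

Let $O_0=O[\gamma]$ be the maximal unramified subextension, and $P$ the minimal polynomial of $\gamma$. Then $P'(\gamma)$ is a unit and $\theta\gamma=-P^\theta(\gamma)/P'(\gamma)$, where $P^\theta$ is obtained by applying $\theta$ to the coefficients. So $\theta(O_0)\subset uO_0$. The extension $O'/O_0$ is totally and tamely ramified. Hence $O'=O_0[\varpi]$ with $\varpi^e=u\varepsilon$ for some $\varepsilon\in O_0^\times$, and
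\[
\frac{\theta\varpi}{\varpi}=\frac1e\cdot\frac{\theta(u\varepsilon)}{u\varepsilon}\in O_0 .\qedhere
\]
\end{proof}

We shall use the following identity of operators, which follows from the Leibniz rule:
\begin{equation}\label{leibniz}
\Delta^{k+1}\circ\partial_j=\bigl(\Delta\partial_j-k\,\partial_j(\Delta)\bigr)\circ\Delta^k\qquad(k\geq0).
\end{equation}
By induction, an $A$-submodule which is stable under all the $\Delta\partial_j$ is stable under all the $\Delta^{|\alpha|}\partial^\alpha$. The same holds for the operators $\nabla_j$ of a connection.

\begin{prop}\label{integral}
Let $B$ be a finite \'etale $A[1/\Delta]$-algebra and let $B^+$ be the integral closure of $A$ in $B$. Then for all $\alpha$,
\[
\Delta^{|\alpha|}\,\partial^{[\alpha]}B^+\subset B^+ .
\]
\end{prop}

\begin{proof}
The ring $B$ is a finite product of normal domains, and we may assume that it is a domain. Then $B^+$ is a normal domain, finite over $A$, and $B=B^+[1/\Delta]$. Let $b\in B^+$ and put $b_\alpha:=\Delta^{|\alpha|}\partial^{[\alpha]}b$. It suffices to show that $b_\alpha\in B^+_{\mathfrak q}$ for every height one prime $\mathfrak q$ of $B^+$.

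Since $B$ is \'etale over $A$, we have $b_\alpha\in B$. This settles the case $\Delta\notin\mathfrak q$.

Suppose that $\Delta\in\mathfrak q$. By going down, $\mathfrak p:=\mathfrak q\cap A$ has height one, so it is an associated prime of $A/\Delta A$. This ring is flat over $R$, hence $\mathfrak p\cap R=0$. It follows that $A_{\mathfrak p}$ and $B^+_{\mathfrak q}$ contain $\Q$. The derivation $\Delta\partial_j$ maps $A_{\mathfrak p}$ into its maximal ideal, so it preserves $B^+_{\mathfrak q}$ by Lemma \ref{der}. By \eqref{leibniz},
\[
\alpha!\,b_\alpha=\Delta^{|\alpha|}\partial^\alpha b\in B^+_{\mathfrak q},
\]
and $\alpha!$ is a unit of this ring.
\end{proof}

For the Gauss--Manin connection, Theorem \ref{GMfacts} takes the place of the two cases of this proof.

\begin{prop}\label{GMbound}
In the setting of Section \ref{GM}, let $x:A\to K^\circ$ be admissible. Let $\omega\in H$ and put $\omega_\alpha:=\Delta^{|\alpha|}\nabla^\alpha\omega/\alpha!$. For any norm on the fibre $H_x$ and every $\rho\in(0,1)$,
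\[
\|\omega_\alpha(x)\|\,\rho^{|\alpha|}\longrightarrow0\qquad\text{as }|\alpha|\to\infty.
\]
\end{prop}

\begin{proof}
As $H$ is projective, every linear form on $H_x$ lifts to $H$. So it suffices to prove that $|\lambda(\omega_\alpha)(x)|\rho^{|\alpha|}\to0$ for each linear form $\lambda:H\to A[1/\pi\Delta]$.

Let $\mathfrak p$ run over the finitely many height one primes containing $\Delta$. Choose $k\geq0$ such that $\omega\in\Delta^{-k}\Lambda_{\mathfrak p}$ for all of them. The lattice $\Delta^{-k}\Lambda_{\mathfrak p}$ is stable under $\Delta\nabla_j$, by Theorem \ref{GMfacts}(1) and the formula $\Delta\partial_j(\Delta^{-k})=-k\,\partial_j(\Delta)\Delta^{-k}$. By \eqref{leibniz} it contains every $\omega_\alpha$. Therefore the poles of the functions $\lambda(\omega_\alpha)$ along the primes $\mathfrak p$ have bounded order. Since $A[1/\pi]$ is normal, there is $k'$, independent of $\alpha$, such that
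\[
\Delta^{k'}\lambda(\omega_\alpha)\in A[1/\pi].
\]
Using \eqref{max} and $|\Delta|_\eta=1$, we obtain
\[
|\lambda(\omega_\alpha)(x)|\leq|\Delta(x)|^{-k'}\,\bigl|\lambda(\nabla^\alpha\omega/\alpha!)\bigr|_\eta .
\]
We conclude by Theorem \ref{GMfacts}(2).
\end{proof}

\section{The theorem for the polydisc}

We now treat all the points $D$-close to $x$ at once. Fix an admissible point $x$ and a chart through which it factors. Let
\[
\mathcal O:=K^\circ[[w_1,\dots,w_r]]\otimes_{K^\circ}K
\]
be the ring of power series with bounded coefficients. Its elements are analytic functions on the open unit polydisc $\mathbb D$. Define a homomorphism
\[
\xi:A\longrightarrow K^\circ[[w_1,\dots,w_r]],\qquad \xi(a)=\sum_\alpha(\partial^{[\alpha]}a)(x)\,\Delta(x)^{|\alpha|}\,w^\alpha .
\]
We have
\[
\xi(\Delta)=\Delta(x)\Bigl(1+\sum_{\alpha\neq0}(\partial^{[\alpha]}\Delta)(x)\,\Delta(x)^{|\alpha|-1}w^\alpha\Bigr),
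\]
and the expression in brackets is a unit of $K^\circ[[w_1,\dots,w_r]]$. So $\xi$ extends to $A[1/\Delta]$. It defines morphisms $\Spec\mathcal O\to U$ and $\mathbb D\to U_K^{\mathrm{an}}$, which we also call $\xi$. The origin is mapped to $x$.

\begin{lem}\label{close}
If $x'$ is $D$-close to $x$, there is $c\in(K^{\circ\circ})^r$ such that $\xi$ maps the point $w=c$ to $x'$.
\end{lem}

\begin{proof}
Put $c_j:=(t_j(x')-t_j(x))/\Delta(x)$. Then $|c_j|<1$ by the definition of closeness, and Lemma \ref{eval} applies.
\end{proof}

\begin{thm}\label{disc}
\begin{enumerate}
\item For every finite \'etale $U$-scheme $Y$ there is an isomorphism of $\mathcal O$-schemes $\xi^*Y\simeq Y_x\times_K\Spec\mathcal O$, functorial in $Y$.
\item In the setting of Section \ref{GM}, the pullback of $(H,\nabla)$ to $\mathbb D$ has a basis of horizontal sections.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Spec B$ be the part of $Y$ over $\Spec A[1/\Delta]$, and put $B_x:=B\otimes_{A,x}K$. This is a finite product of finite separable extensions of $K$, and we give it the spectral norm. Write $b(x)$ for the image of $b\in B$ in $B_x$. If $b\in B^+$, then $b(x)$ is integral over $K^\circ$ and so has norm at most $1$. By Proposition \ref{integral}, all the coefficients of the series
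\[
\sigma(b):=\sum_\alpha\bigl(\Delta^{|\alpha|}\partial^{[\alpha]}b\bigr)(x)\,w^\alpha\qquad(b\in B^+)
\]
have norm at most $1$. All norms on the finite-dimensional $K$-vector space $B_x$ are equivalent, so $\sigma(b)\in B_x\otimes_K\mathcal O$.

The map $\sigma$ is a ring homomorphism which restricts to $\xi$ on $A$. Since $\xi(\Delta)$ is invertible in $\mathcal O$, it induces a homomorphism of finite \'etale $\mathcal O$-algebras
\[
B\otimes_{A,\xi}\mathcal O\longrightarrow B_x\otimes_K\mathcal O .
\]
Its fibre at $w=0$ is the identity of $B_x$. The ring $\mathcal O$ is a domain, and a morphism of finite \'etale schemes over a connected base which is an isomorphism on one fibre is an isomorphism. Functoriality follows from that of the operators $\partial^{[\alpha]}$.

(2) For $\omega\in H$ put $\Theta(\omega):=\sum_\alpha\omega_\alpha(x)\,w^\alpha$. By Proposition \ref{GMbound}, this is an analytic function on $\mathbb D$ with values in $H_x$. The Leibniz rule and the commutation of the $\nabla_j$ give
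\[
\Theta(a\omega)=\xi(a)\,\Theta(\omega),\qquad \frac{\partial}{\partial w_j}\Theta(\omega)=\Delta(x)\,\Theta(\nabla_j\omega).
\]
As $\xi^*dt_j=\Delta(x)\,dw_j$, the map $\Theta$ induces a horizontal morphism from $\xi^*H$ to the constant bundle with fibre $H_x$. It is the identity at the origin. Its determinant is therefore a non-zero horizontal section of a line bundle with connection on $\mathbb D$. If this section vanished at a point, it would vanish there to infinite order, because $K$ has characteristic zero, and hence on all of $\mathbb D$. So the morphism is an isomorphism.
\end{proof}

\section{Proof of the main theorem}

We now prove the four assertions of Theorem \ref{main}. Let $x$ be admissible and $x'$ be $D$-close to $x$. Once a chart has been chosen, $c$ denotes the point given by Lemma \ref{close}.

\begin{proof}[Proof of (1)]
Restrict the isomorphism of Theorem \ref{disc}(1) to the $K$-point $w=c$ of $\Spec\mathcal O$.
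\end{proof}

\begin{proof}[Proof of (2)]
We may replace $R$ by $R[1/\ell]$. By smooth and proper base change, $R^if_*\Z/\ell^k$ is represented by a finite \'etale group scheme over $U$, whose geometric fibres are the cohomology groups of the geometric fibres of $f$. The isomorphisms of (1) are functorial, so they respect the group laws and the transition maps as $k$ varies. Passing to the limit gives the assertion.
\end{proof}

\begin{proof}[Proof of (3)]
After base change we may assume that $R=K^\circ$, and we choose the chart as in Section \ref{GM}. Map the closed unit disc, with coordinate $T$, to $\mathbb D$ by $w=cT$. Composing with $\xi$ sends $T=0$ to $x$ and $T=1$ to $x'$. Let $\mathbb L$ be the pullback to the disc of $R^if_*\Z_p$ modulo torsion. It is de Rham, and $D_{\mathrm{dR}}(\mathbb L)$ has a basis of horizontal sections by Theorem \ref{disc}(2).

Apply Proposition \ref{shimizu} to the two circles
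\[
\mathbb T_0=\{|T-1|=1\},\qquad\mathbb T_1=\{|T|=1\}.
\]
We obtain Weil--Deligne representations $V_0$ and $V_1$ of $K$. Since $0\in\mathbb T_0(K)$ and $1\in\mathbb T_1(K)$, these are the two representations in the statement. For $n\geq2$, the ring $K_n^\circ$ has an element $y$ whose residue is neither $0$ nor $1$. It is a $K_n$-point of both circles, so
\[
V_0|_{K_n}\simeq\WD(\mathbb L_y[1/p])\simeq V_1|_{K_n}.
\]
By Lemma \ref{KS}, $V_0\simeq V_1$.
\end{proof}

\begin{proof}[Proof of (4)]
Choose a prime $\ell\geq3$ invertible in $K^\circ$, and replace $R$ by $R[1/\ell]$. Let $L/K$ be a finite Galois extension such that $G_L$ acts trivially on $H^1(X_{x,K^s},\Z/\ell)$. Let $\pi$ and $\pi_L$ be uniformizers of $K$ and $L$.

As $\pi$ divides the $c_j$, the substitution $w=(c/\pi)s$ defines a homomorphism $\mathcal O\to K^\circ[[s]][1/\pi]$. Let $C$ be the pullback of $X$ to $K^\circ[[s]][1/\pi]$. Its fibres at $s=0$ and $s=\pi$ are $X_x$ and $X_{x'}$.

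Put $Z:=\Spec L^\circ[[s]]$ and let $E$ be the regular divisor $\pi_L=0$. The base change $C_L$ is a smooth curve over $Z\setminus E$. By Theorem \ref{disc}(1) and the choice of $L$, its first cohomology with coefficients in $\Z/\ell$ is a constant sheaf. By Theorem \ref{curves}(1) and (2), $C_L$ extends to a stable curve $\mathcal C$ over $Z$. The group $\Gal(L/K)$ acts on $Z$, fixing $s$, and acts compatibly on $C_L$. By Theorem \ref{curves}(3), this action extends to $\mathcal C$.

The closed subschemes $s=0$ and $s=\pi$ of $Z$ are Galois-stable copies of $\Spec L^\circ$, and both contain the closed point of $Z$. The restrictions of $\mathcal C$ to them are the stable models of $X_{x,L}$ and $X_{x',L}$, with their Galois actions. So both special fibres are equivariantly identified with the closed fibre of $\mathcal C$.

Finally, \'etale locally at a node of this fibre, $\mathcal C$ is given by $\mathsf{u}\mathsf{v}=a$, with $a$ in the strict henselization of $L^\circ[[s]]$. This ring is factorial and $\pi_L$ is prime in it. As $\mathcal C$ is smooth outside $E$, the element $a$ is a unit times $\pi_L^e$ for some $e$. The node therefore has thickness $e$ in both models.
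\end{proof}

\section{Hypersurfaces again, and the limits of the theorem}

It remains to deduce Theorem \ref{hyp}, and to justify what was said in the introduction about the bound and the hypotheses.

\subsection{Classical discriminants}

In each of the following cases there is a polynomial $\Delta$ over $\Z$ in the coefficients of the equations with this property: over any field, $\Delta$ is non-zero exactly when the equations define a smooth variety of the expected dimension.
\begin{enumerate}
\item[(a)] Hypersurfaces of degree $d\geq2$ in $\mathbb P^n$. Here $\Delta$ is the resultant of the partial derivatives divided by its content \cite{Dem}.
\item[(b)] Complete intersections of positive dimension and given multidegree in $\mathbb P^n$, with degrees not all equal to $1$ \cite{Ben}.
\item[(c)] Curves $y^2+Qy=P$ of genus $g\geq1$, where $Q$ and $P$ are binary forms of degrees $g+1$ and $2g+2$. Here $\Delta=2^{-4(g+1)}\operatorname{disc}(4P+Q^2)$ \cite{Li}.
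\end{enumerate}

\begin{cor}\label{classical}
Let $K$ be a complete discretely valued field. Consider two systems of equations over $K^\circ$ of the same shape, of one of the types \emph{(a)--(c)}. Suppose that the first has discriminant of valuation $m<\infty$, and that the two are congruent modulo $\pi^{m+1}$. Then both varieties are smooth, and they satisfy assertions \emph{(2)--(4)} of Theorem \ref{main}. In particular, Theorem \ref{hyp} holds.
\end{cor}

\begin{proof}
Take $R=\Z$, let $S$ be the affine space of coefficients, and let $D$ be the divisor of $\Delta$. Smooth members exist over $\overline{\mathbb F}_q$ for every prime $q$. So no prime divides $\Delta$, and $D$ is flat over $\Z$. The universal family is smooth and proper over $U$, and the congruence says that the two points of $S(K^\circ)$ are $D$-close.
\end{proof}

For instance, let $y^2+Qy=P$ be an integral equation of a curve of genus two over $\Q_2$. Its coefficients modulo $2^{m+1}$ determine the Euler factor, the conductor, the root number and the stable reduction. They also determine the odd part of the Tamagawa number of the Jacobian. Indeed, the $\ell$-part of the component group is the torsion subgroup of $H^1(I_K,T_\ell)$, where $I_K$ is the inertia group and $T_\ell$ the Tate module \cite[IX, \S11]{SGA7}.

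\subsection{Optimality}

In Example \ref{quad} with $p$ odd, $|\Delta(x)|$ is just the distance from $x$ to $D$. The next example shows that the bound can be attained when $|\Delta(x)|$ is an arbitrarily high power of this distance.

\begin{prop}
Let $K$ be a finite extension of $\Q_p(\zeta_p)$ and put $\mu:=\zeta_p-1$. Let $n$ be prime to $p$, with $0<n<p\,v(\mu)$. Take $S=\Spec K^\circ[t]$ and $\Delta=t(t^n+\mu^p)$. The point $x$ given by $t=\pi$ lies at distance $|\pi|$ from every root of $\Delta$, and $v(\Delta(x))=n+1$. There are a finite \'etale $Y\to U$ and an admissible $x'\equiv x\pmod{\pi^{n+1}}$ such that $Y_x\not\simeq Y_{x'}$.
\end{prop}

\begin{proof}
The first two assertions follow from $|\mu|^p<|\pi|^n$. The polynomial
\[
\Psi(y):=\frac{(1+\mu y)^p-1}{\mu^p}
\]
is monic, has coefficients in $K^\circ$ and reduces to $y^p-y$. Define $Y$ by $\Psi(y)=t^{-n}$. On $Y$ the function $(1+\mu y)^p=1+\mu^pt^{-n}$ is a unit, and $\Psi'(y)$ is a unit times $(1+\mu y)^{p-1}$. So $Y$ is finite \'etale over $U$. Its fibre at $t$ is obtained by adjoining a $p$-th root of $\kappa(t):=1+\mu^pt^{-n}$.

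At $t=\pi$ we have $v(y)=-n/p$. Hence $Y_x$ is the spectrum of a totally ramified extension $K'/K$ of degree $p$. Let $x'$ be the point $t'=\pi+b\pi^{n+1}$, with $b\in K^\circ$. Then
\[
\kappa(t')/\kappa(\pi)=1+\mu^pu,\qquad\text{with } u\equiv-nb\pmod\pi .
\]
The residue field is finite, so we can choose $b$ such that $y^p-y=u$ has no solution modulo $\pi$. Then $\Psi(y)=u$ has no solution in $K'$, since $K'$ has the same residue field as $K$. So $\kappa(t')$ is not a $p$-th power in $K'$, and $Y_{x'}\not\simeq Y_x$.
\end{proof}

Flatness of $D$ cannot be omitted. The coverings $y^{p^k}=t$ are all \'etale over $\Z[t,1/pt]$, and no congruence on $t\in\Z_p^\times$ determines all of their fibres. More precisely, Theorem \ref{main}(1) has the following converse.

\begin{prop}
Let $K/\Q_p$ be finite, let $R=K^\circ$, and let $Y$ be finite \'etale over the generic fibre $U_K$. Suppose that $S$ is of finite type, and that $Y_x\simeq Y_{x'}$ for every complete extension $K'/K$ and every pair of $D$-close admissible points of $S(K'^\circ)$. Then there is a finite extension $L/K$ such that $Y_L$ extends to a finite \'etale covering of $U_{L^\circ}$.
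\end{prop}

\begin{proof}
By Epp's theorem \cite{Ep}, after a finite extension of $K$ we may assume that $\pi$ is a uniformizer at every generic point of the special fibre of the normalization of $S$ in $Y$. By Zariski--Nagata purity, it suffices to show that the residue extensions at these points are separable. Choose a chart with $A/\pi A$ a domain. Let $B^+$ be the normalization of $A$ in a component of $Y$, and let $\mathfrak q$ be a prime of $B^+$ over $\pi A$.

Let $\Omega$ be the completed algebraic closure of the $\mathfrak q$-adic completion of $\Frac B^+$. The tautological point $x:A\to\Omega^\circ$ satisfies $|\Delta(x)|=1$. Fix $j$. Taylor expansion in the variable $t_j$ maps the open unit disc over $\Omega$, with coordinate $z$, to $U_K$. We pull $Y$ back to this disc.

Let $\rho\in(0,1)$ lie outside $|\Omega^\times|$, and let $K'$ be the completed residue field of the Berkovich point $\eta_\rho$ of centre $0$ and radius $\rho$. This point defines $x'\in S(K'^\circ)$, which is $D$-close to $x$. As $Y_x$ is split, so is $Y_{x'}$. By \cite[Theorem 3.4.1]{Ber}, the covering splits over a neighbourhood of $\eta_\rho$, hence over an open annulus containing this point. Glue it along the annulus to a trivial covering of a disc around infinity. We obtain a finite \'etale covering of $\mathbb P^{1,\mathrm{an}}_\Omega$, which is algebraic and therefore trivial. So $Y$ splits over $|z|\leq\rho$.

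Consider the section which passes through the tautological $\Omega$-point of $Y$. By uniqueness of infinitesimal lifts, it sends $b\in B^+$ to its Taylor series $b+(\partial_jb)z+\cdots$. This function is bounded by $1$ on $|z|\leq\rho$, because $b$ is integral over $A$. Hence $|\partial_jb|\leq\rho^{-1}$ in $\Omega$. Letting $\rho$ tend to $1$, we find that $\partial_j$ preserves $B^+_{\mathfrak q}$.

As $\partial_j\pi=0$, the $\partial_j$ induce derivations of the residue field $k(\mathfrak q)$. So $dt_1,\dots,dt_r$ are linearly independent in the module of differentials of $k(\mathfrak q)$. This field is finitely generated of transcendence degree $r$ over a finite field, so they form a basis. Thus $k(\mathfrak q)$ is separable over $\Frac(A/\pi A)$.
\end{proof}

\begin{thebibliography}{DDMM}

\bibitem[AS]{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).

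\bibitem[An]{An} Y. Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

\bibitem[Ben]{Ben} O. Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier 62 (2012).

\bibitem[Ber]{Ber} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[BN]{BN} M. Bright and R. Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. 234 (2023).

\bibitem[dJO]{dJO} A. J. de Jong and F. Oort, \emph{On extending families of curves}, J. Algebraic Geom. 6 (1997).

\bibitem[De1]{De1} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, 1970.

\bibitem[De2]{De2} P. Deligne, \emph{Le lemme de Gabber}, Ast\'erisque 127 (1985).

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

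\bibitem[Dem]{Dem} M. Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. 58 (2012).

\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).

\bibitem[DGS]{DGS} B. Dwork, G. Gerotto and F. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Studies 133, 1994.

\bibitem[DR]{DR} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256 (1979).

\bibitem[Ep]{Ep} H. Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973); correction by F.-V. Kuhlmann, Invent. Math. 153 (2003).

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Repr\'esentations $\ell$-adiques potentiellement semi-stables}, Ast\'erisque 223 (1994).

\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

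\bibitem[Ki]{Ki} M. Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999).

\bibitem[Li]{Li} Q. Liu, \emph{Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[LZ]{LZ} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem[Mo]{Mo} S. Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. 511 (1999).

\bibitem[Og]{Og} A. Ogus, \emph{$F$-isocrystals and de Rham cohomology II: convergent isocrystals}, Duke Math. J. 51 (1984).

\bibitem[Sa]{Sa} T. Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. 26 (2017).

\bibitem[Sc]{Sc} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Schr]{Schr} J. Schrettner, \emph{Local constancy of reduction type and related invariants for curves in $p$-adic families}, arXiv:2508.12329.

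\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.

\bibitem[Sh]{Sh} K. Shimizu, \emph{A $p$-adic monodromy theorem for de Rham local systems}, Compos. Math. 158 (2022); arXiv:2003.10951.

\end{thebibliography}

\end{document}
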